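# A subquadratic pumping lemma for non-cooperative self-assembly

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the abstract Tile Assembly Model at temperature 1, a path that appears in every terminal assembly and travels far enough from the seed contains a segment that can be repeated forever. We show that, with $n$ tile types and a seed $\sigma$, a distance of $|\sigma|+O\big(n\sqrt{n+|\sigma|}\,\log(n+|\sigma|)\big)$ is enough. For a single-tile seed this is $O(n^{3/2}\log n)$, whereas the best published bound is $n^{O(n)}$. The system may be non-directed and may have infinite terminal assemblies. For paths that move backwards by only $O(n)$ columns, we obtain the optimal order $n\log n$.

## 1 Introduction

Winfree's abstract Tile Assembly Model [11, 10] describes the growth of a crystal from a seed. Square tiles carry glues on their sides and attach one at a time, in any order. The tile set is the program, so a basic question is how large a structure a small tile set can build reliably.

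**Temperature 1.** In the non-cooperative model, one matching glue suffices for a tile to attach. A growing path can then be stopped only by a tile that already occupies its next position. In three dimensions this is enough to simulate Turing machines [2]. In the plane it seems much weaker. Pumping lemmas measure this weakness: beyond some distance from the seed, a path can either be blocked or be repeated without end.

**Relation to other works.** Doty, Patitz and Summers [3] conjectured a pumping lemma for directed systems. Meunier and Regnault [6] proved one for paths starting from the seed of any system, with a bound much larger than exponential. Meunier, Regnault and Woods [8] reduced the bound to $(8n)^{4n+1}(5|\sigma|+6)$, where $n$ is the number of tile types.

In the other direction, Meunier and Regnault [7] built systems with a single-tile seed whose terminal assemblies are all finite and share a path of width $\Omega(n\log n)$. Reducing the gap is left as an open problem in [8]. Ivanov and Regnault [4] proved a linear bound on the width of a directed system whose terminal assembly is finite.

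We use visibility, forks and U-turns from [6, 9], and spans from [8]. Lemmas 6.2 and 6.3 generalize the shield lemma of [8], with a different proof. The comparison of equal windows in Lemma 6.8 is inspired by [5, 8].

### 1.1 Main result

**Theorem 1.1.** There is an absolute constant $c_0$ with the following property. Let $(T,\sigma,1)$ be a tile assembly system with a finite seed, and let $n=|T|$. Let $P$ be a path from the seed that appears in all terminal assemblies. If $P$ reaches a distance of more than
$$|\sigma|+c_0\,n\sqrt{n+|\sigma|}\,\log(n+|\sigma|)$$
from its first tile, then $P$ is pumpable.

A term linear in $|\sigma|$ is necessary, since a line of identical tiles can grow across a hollow seed until it hits the far wall.

**Theorem 1.2.** In the same setting, suppose that $P$ never moves more than $d$ columns west of a column it has reached. If $P$ is not pumpable, then it extends only $O\big((n+d)\log(n+|\sigma|)\big)$ columns east of the seed.

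The paths of [7] have $d\le n$, so Theorem 1.2 is optimal for $d=n$ and a single-tile seed.

We do not prove the bound $O(|\sigma|+n\log n)$ for all paths. The loss comes entirely from Lemma 4.2. Also, "pumpable" has the meaning given in [6]: the repetitions may overlap, provided that they agree. The definition in [8] further requires them to be self-avoiding, and we do not claim this.

## 2 Definitions and basic properties

### 2.1 The abstract Tile Assembly Model

A *tile* is a tile type placed at a position of $\mathbb Z^2$. Adjacent tiles *interact* if their abutting glues are equal and have positive strength. Two sets of tiles *meet* if they occupy a common position. They *conflict* if they place different types at some position, and they *agree* otherwise.

An *assembly* is a set of tiles without conflicts whose interaction graph is connected. The seed $\sigma$ is an assembly. At temperature 1, a finite assembly is producible exactly when it contains $\sigma$. A producible assembly is *terminal* if no tile can attach to it. Distances are measured in the maximum norm.

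### 2.2 Path assemblies

A *path* is a finite sequence of tiles at distinct positions, each interacting with the next. A *path from the seed* is a path $P=P_0\dots P_N$ with $P_0\in\sigma$ and no other tile on the seed. We write $P_{[a,b]}$, $P_{\le a}$ and so on for subpaths. Translating a tile preserves its type.

We draw a path as a polygonal curve through its positions, and we draw the seed with one segment per interaction. We often identify a tile with its position. The *past* of a point of $P$ is the seed together with the curve before that point.

### 2.3 Fragility and pumpability

A path is *non-fragile* if it appears in every terminal assembly. Every producible assembly extends to a terminal one, which gives the following fact.

**Fact 2.1.** A non-fragile path agrees with every finite assembly containing $\sigma$.

A segment $P_{[a,b]}$ with $a<b$ is a *candidate* if $P_a$ and $P_b$ have the same type. Let $u$ be the vector from $P_a$ to $P_b$. The *pumping* of the segment is the sequence $w_0,w_1,\dots$ consisting of $w_0=P_b$, then $P_{(a,b]}+u$, then $P_{(a,b]}+2u$, and so on. The segment is *pumpable* if there is no conflict within the union of $\sigma$, $P_{\le b}$ and the pumping. A path is pumpable if one of its segments is.

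**From now on, $P$ is a non-fragile path from the seed that is not pumpable.** Its prefixes have the same properties. An assembly *jumps over* the index $c$ if it contains tiles $P_f$ and $P_{f'}$ with $f<c<f'$.

**Lemma 2.2 (First conflict).** The pumping of a candidate segment $P_{[a,b]}$ has a first tile $w_r$ that conflicts with $\sigma\cup P$, and $w_0,\dots,w_r$ agree with each other.

Suppose that $w_r$ conflicts with $P_c$, where $c\ge1$. Let $w_k$ be the last tile before $w_r$ that belongs to $P$, and call $W=\{w_{k+1},\dots,w_r\}$ the *tail*. Then:

1. $w_0,\dots,w_{r-1}$ avoid $\sigma\cup P_{\le c}$, and in particular $c<b$;
2. every finite assembly that agrees with $\sigma\cup P$ and jumps over $c$ meets $W$.

*Proof.* Suppose that $w_i$ and $w_j$ conflict, with $i<j$. Translate both by the multiple of $-u$ that takes $w_i$ into $P_{[a,b)}$. Then $w_j$ becomes a tile conflicting with $P$, which must be an earlier tile of the pumping. So every internal conflict is preceded by a conflict with $P$. Since the segment is not pumpable, the first statement follows.

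In particular, no tile before $w_r$ occupies the position of $P_c$. If one of them belonged to $\sigma\cup P_{<c}$, then $\sigma\cup P_{<c}\cup\{w_0,\dots,w_r\}$ would be an assembly contradicting Fact 2.1. If an assembly $Z$ as in (2) avoided $W$, then $\sigma\cup P_{<c}\cup Z\cup P_{>c}\cup W$ would be such an assembly. ∎

## 3 Roadmap

Section 4 states three macroscopic lemmas and deduces the theorems.

- The *strip lemma* confines $P$ to a strip of width $H=O(n+|\sigma|)$.
- The *lag lemma* shows that the top and bottom of a column are fixed once $P$ has advanced $\kappa=O(n\sqrt H)$ further columns.
- The *decay lemma* shows that such a path can advance by $\kappa$ columns only logarithmically many times.

Section 5 collects planar facts, and Section 6 proves the first two lemmas. The lag lemma rests on two opposite estimates. If $P$ returns over itself for $mn$ columns, a pumping argument forces the gap beneath it to have typical height $O(H/m)$. A shortcut argument forces that height to be $\Omega(m)$.

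Section 7 proves the decay lemma by growing translates of $P$ beside $P$. Their offsets from $P$ must halve, on average, every $O(\kappa)$ columns.

## 4 Macroscopic reasoning

### 4.1 Conventions and macroscopic tools

We call $P$ *eastward* if $\sigma$ lies in the half-plane $x\le0$ and $P_N$ is the only tile of $P$ with maximal abscissa. We denote this abscissa by $X$.

The *time* of $P_i$ is the largest abscissa in $P_{\le i}$. An eastward path has *lag at most $\kappa$* if, for every column $z\in[\kappa,X-\kappa]$, its lowest and highest tiles in column $z$ have time less than $z+\kappa$.

An *$H$-strip* is the closed region between two parallel lines of slope in $[-1,1]$ at vertical distance $H\ge1$.

**Lemma 4.1 (Strip lemma).** Suppose that $P_0$ is at the origin, that $P$ lies in $[-R,R]^2$, and that $P_N$ has abscissa $R$. Then $P$ lies in an $H$-strip with $H=12(|\sigma|+2n)$.

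**Lemma 4.2 (Lag lemma).** If $P$ is eastward and lies in an $H$-strip, then it has lag at most $3n\lceil3\sqrt H\rceil$.

**Lemma 4.3 (Decay lemma).** Suppose that $P$ is eastward, lies in an $H$-strip, and has lag at most $\kappa$, where $\kappa\ge2n+2$ is an integer. Then $X=O(\kappa\log(\kappa H))$.

### 4.2 Proof of the theorems

*Proof of Theorem 1.1.* Let $R$ be the largest distance from $P_0$ to a tile of $P$, and cut $P$ at the first tile at this distance. After a rotation, Lemma 4.1 applies. After a translation, $P$ is eastward with $X\ge R-|\sigma|$. Lemmas 4.2 and 4.3 give $X=O\big(n\sqrt{n+|\sigma|}\log(n+|\sigma|)\big)$. ∎

*Proof of Theorem 1.2.* Put the easternmost column of the seed at $0$, and cut $P$ at its first easternmost tile. Its lag is at most $\kappa=d+2n+2$, and we may assume $\kappa\le X$. By Theorem 1.1, both $X$ and the height of $P$ are polynomial in $n+|\sigma|$. Now apply Lemma 4.3. ∎

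## 5 Two dimensional toolbox

Rays do not contain their origins. A *cut* is a simple polygonal line that begins with a vertical ray from the south and ends with a vertical ray to the north. It has an open west side and an open east side. On the sphere, both are Jordan domains.

The *eastern component* of a finite intersection of east sides is the component containing all points of large abscissa. We orient its boundary from south to north. We use four standard facts.

- **(J1)** Each component of an intersection of finitely many bounded Jordan domains is a Jordan domain (Kerékjártó; see [1]). By inversion, the same holds for east sides of cuts.
- **(J2)** If $V\subseteq V'$ are Jordan domains, their common boundary points occur in the same cyclic order on both boundaries.
- **(J3)** If $V\subseteq V'\subseteq V''$ are open, then $\partial V\cap\partial V''\subseteq\partial V'$.
- **(J4)** If a cut lies in the closure of the east side $E$ of another cut, then its own east side is contained in $E$.

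## 6 Microscopic reasoning

### 6.1 Visible tiles

**Lemma 6.1 (Agreement).** Suppose that $P_j=P_i+u$ as tiles. Consider a walk from $P_i$ along edges of $P_{\ge i}$ and $P_{\ge j}-u$ that avoids $\sigma\cup P_{<i}$ and $(\sigma\cup P_{<j})-u$. Then $P$ and $P-u$ agree at every position of the walk.

*Proof.* We may assume that the walk is simple. Its positions before the first conflict carry a well-defined path of tiles. If the next edge belongs to $P-u$, append the next tile of $P-u$. Together with $\sigma\cup P_{<i}$, this contradicts Fact 2.1. If the edge belongs to $P$, append the next tile of $P$, translate by $u$, and use $\sigma\cup P_{<j}$ instead. ∎

In the rest of this subsection, directions refer to an *arbitrary* system of affine coordinates.

Let $e$ be a point of the curve $P$ whose north ray $\ell_e$ avoids $\sigma\cup P_{\le e}$. A tile $P_i$ before $e$, with $i\ge1$, is *visible* if its south ray $\ell_i$ also avoids $\sigma\cup P_{\le e}$. Then $\Gamma=\ell_i\cup P_{[i,e]}\cup\ell_e$ is a cut.

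We call $P_i$ *positive* if its past lies on the west side of $\Gamma$. This depends only on the cyclic order of $\ell_i$ and the two edges of $P$ at $P_i$. Reversing the abscissa exchanges positive and non-positive tiles.

Fix a positive visible tile $P_i$, and a visible tile $P_j$ strictly east of it. Let $O$ be the east side of $\Gamma$. The ray $\ell_j$ lies in $O$, so $i<j$. Let $O'\subseteq O$ be the east side of $\ell_j\cup P_{[j,e]}\cup\ell_e$. The past of $P_j$ is connected to $\ell_i$, so it avoids $\overline{O'}$.

**Lemma 6.2 (Shield).** Let $u$ be a lattice vector such that:

1. $P_j-u$ lies on $\overline{\ell_i}$, and $P_i+u\notin O'$;
2. $\overline{\ell_e}-u$ avoids $P_{[i,e]}$.

Then $P_{\ge i}$ conflicts with $P_{\ge j}-u$.

*Proof.* The ray $\overline{\ell_e}-u$ avoids $\Gamma$, since if it met $\ell_i$ it would contain $P_i$. Far to the north it is west of $\ell_e$. Hence
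$$(\overline{\ell_e}-u)\cap\overline O=\emptyset. \tag{1}$$

Let $U$ be the eastern component of $\bigcap_{m\ge0}(O-mu)$. Only finitely many terms matter, because $u$ points east. We have $U+u\subseteq U$. The set $U+u$ avoids $\Gamma$ and $\ell_i+u\supseteq\ell_j$, so $U+u\subseteq O'$.

Write $\prec$ for the order along $\partial U$. By (J2), it agrees with the order along $\Gamma$ at common points. Also by (J2), the map $p\mapsto p+u$ is increasing wherever $p$ and $p+u$ both lie on $\partial U$. With (J3) this gives:

(∗) If $p\in\partial U$ and $p+mu\in\Gamma$ for some $m\ge1$, then $p,p+u,\dots,p+mu$ lie on $\partial U$ in monotone order.

Call $q\in\Gamma$ a *hit* if $q-u\in\partial U$ and $q-u\prec q$. To see that hits exist, let $p$ be the lowest point of $\overline{\ell_i}$ on a curve $\Gamma-mu$ with $m\ge1$. There is such a point, because $P_j-u$ lies on $\Gamma-u$. The part of $\overline{\ell_i}$ up to $p$ is an initial part of $\partial U$, and it does not contain $p+u$. So $p\prec p+u$, and $p+mu$ is a hit by (∗).

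The set of hits is closed, and it avoids $\overline{\ell_e}$ by (1). So there is a last hit $q$.

Let $p\in\partial U$ with $q-u\prec p\preceq q$. If $p+mu\in\Gamma$ for some $m\ge1$, then $p\preceq q\prec p+u$, and (∗) makes $p+mu$ a later hit. Therefore
$$p+mu\in O\quad\text{for all }m\ge1. \tag{2}$$
Since $\partial U\subseteq\bigcup_{m\ge0}(\Gamma-mu)$, it follows that $p\in\Gamma$. So the arc of $\partial U$ from $q-u$ to $q$ is an arc of $\Gamma$.

Suppose that $q-u\in\ell_i$. Then (2) applies to $p=P_i$, so $P_i+u$ lies in $\overline{O'}\setminus\Gamma=O'\cup\ell_j$. This point is not below $P_j$, so it lies in $O'$, contrary to hypothesis. Hence the arc lies on $P$. If $q$ were interior to an edge, the points just after $q-u$ would violate (2).

Thus $q-u$ and $q$ are the positions of tiles $P_a$ and $P_b$ with $i\le a<b$. Also $b\ge j$, since $q\in\overline{O'}$. By (2), the copies $P_{(a,b]}+mu$ with $m\ge1$ avoid $\sigma\cup P_{\le b}$. By translation, they also avoid each other. As $P$ is not pumpable, $P_a$ and $P_b$ have different types. ∎

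**Lemma 6.3.** If $P_j=P_i+u$ as tiles, then $\overline{\ell_e}-u$ meets $P_{[i,e]}$.

*Proof.* Otherwise the preceding proof applies. Let $V$ be the eastern component of $O\cap(O'-u)$. Then $U\subseteq V\subseteq O$, so $P_a\in\partial V$.

The boundary of $V$ begins with $\ell_i$. Its arc from $P_i$ to $P_a$ avoids the past of $P_i$ and the translated past of $P_j$. It avoids $\overline{\ell_e}-u$ by (1), and $\overline{\ell_e}$ by (J2). Lemma 6.1 therefore shows that $P_a$ and $P_b$ have the same type, a contradiction. ∎

### 6.2 U-turns and the strip lemma

**Lemma 6.4 (U-turn).** Let $\xi$ be a linear form that is injective on $\mathbb Z^2$ and changes by at most $\mu$ along a grid edge. Suppose that $\xi(P_r)>\max_\sigma\xi+(2n+1)\mu$. Then no later tile $P_k$ has $\xi(P_k)<\min_{\sigma\cup P_{\le r}}\xi$.

*Proof.* Use $\xi$ as abscissa. Take a counterexample with $k$ minimal, and let $P_r$ maximize $\xi$ on $P_{\le k}$.

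The connected set $\sigma\cup P_{\le r}$ joins the two sides of the smallest vertical strip containing it. After $P_r$, the curve stays inside this strip until its last edge leaves to the west. Within the strip, it therefore cannot meet both a north ray and a south ray that avoid $\sigma\cup P_{\le r}$. After reversing the ordinate if necessary, every tile inside the strip that is visible for $e=P_r$ remains visible for $e=P_k$.

Consider the abscissae strictly between $\max_\sigma\xi$ and $\xi(P_r)$. On an interval containing no visible tile, the lowest point of $P_{\le r}$ stays on a single edge. Such an interval has length at most $\mu$. So there are more than $2n$ visible tiles, and two of them have the same type and the same sign.

If they are positive, Lemma 6.3 fails for $e=P_k$. Otherwise it fails for $e=P_r$ after reversing the abscissa. ∎

*Proof of Lemma 4.1.* Let $\beta=|\sigma|+2n$. If $R<6\beta$, a horizontal strip suffices. Otherwise let $P_N$ be at $(R,\lambda R)$. Choose $\varepsilon$ with $1.2\beta<\varepsilon R<1.25\beta$ such that both $\lambda\pm\varepsilon$ are irrational. Put $\mu=1+\varepsilon$. Since $R\ge6\beta$, we have $\varepsilon R>\mu\beta$.

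The form $\xi=y-(\lambda+\varepsilon)x$ satisfies $|\xi|\le\mu(|\sigma|-1)$ on the seed. By Lemma 6.4 applied to $\pm\xi$, it cannot take both a value above $\mu\beta$ and a value below $-\mu\beta$ on $P$. But $\xi(P_N)=-\varepsilon R<-\mu\beta$. Hence on $P$,
$$y-\lambda x\le\mu\beta+\varepsilon R<2.5\beta.$$
The form $y-(\lambda-\varepsilon)x$ gives the symmetric lower bound. ∎

**From now on $P$ is eastward, with $X\ge2n+2$.** The two remaining macroscopic lemmas are trivial otherwise.

**Corollary 6.5.** There is a westward horizontal ray in $x\le0$ that avoids $\sigma\cup P$ and starts on the seed or at a tile of time less than $2n+2$.

*Proof.* Apply Lemma 6.4 to $\xi=x+\varepsilon y$, with $\varepsilon$ small and irrational. Start the ray at the minimum of $\xi$ on $\sigma\cup P$. ∎

We call this ray the *anchor*. It joins the past of any point of abscissa at least $2n+2$ to the far west. In particular, all the visible tiles used below are positive.

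### 6.3 Pinches and arches

**Lemma 6.6 (Pinch).** Let $1\le t\le X-n$. Some candidate segment has its first conflict at a tile $P_c$ such that:

1. $P_c$ has abscissa at least $t$ and time at most $t+n$;
2. the tail lies in $t\le x\le t+2n$;
3. a curve in $x\ge t$ joins $P_c$ to the far east without meeting $P_{\le c}$ again.

We call $c$ a *pinch at $t$*.

*Proof.* Let $P_k$ be the first tile in column $t+n$. Take the last tile of $P_{\le k}$ in each of the columns $t,\dots,t+n$. Two of these, $P_a$ and $P_b$ with $a<b$, have the same type. The vector $u$ between them has $u_x>0$, and $P_{[a,k]}$ lies in $t\le x\le t+n$.

The pumping stays in $x\ge t$, so its first conflict is with some $P_c$, and $c<b$. If this conflict occurs in the $m$-th copy, then $mu_x\le n$. This gives (1) and (2). For (3), follow the pumping back to $P_b$, then follow $P$ to $P_k$, then go east. Lemma 2.2(1) shows that this curve has the required property. ∎

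An *arch* is a path $Q$ with the following shape.

- Its last tile is $h\ge1$ rows above its first tile, in the same column.
- Its *door* is the vertical segment between these two rows, half a unit further west.
- The door, the path and the two horizontal half-edges joining them form a simple closed curve.
- The inside of this curve, called the *pocket*, lies on the east side of the door.

We call $h$ the *height* of the arch and of its door. The arch is *safe* if every path that starts with its first tile and is drawn in its closed pocket agrees with it.

Suppose that a vertical crosscut of the pocket, at a half-integer abscissa, cuts off from the door a piece lying on its east side. This piece is the pocket of a *sub-arch*. A sub-arch of a safe arch is safe, since we can prepend the earlier tiles of the arch to any path in its closed pocket.

**Lemma 6.7.** Let $Q$ and $Q'$ be safe arches with the same door and the same first tile. There is a safe arch with the same door and end tiles as $Q$ whose pocket is contained in both pockets.

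*Proof.* Let $V$ be the component of the intersection of the pockets that is adjacent to the door. By (J1), its boundary consists of the door, the two half-edges, and a simple walk along edges of $Q$ and $Q'$.

Tile this walk in order, taking each new tile from an arch containing the new edge. Each prefix is a path in both closed pockets, so it agrees with both arches. The result is an arch with pocket $V$. It is safe because $Q$ and $Q'$ are safe. ∎

**Lemma 6.8 (Arch lemma).** Let $Q$ be a safe arch with door $G_1$ and pocket $\Pi_1$. Let $G_2,\dots,G_L$ be doors of sub-arches with pockets $\Pi_1\supset\Pi_2\supset\dots\supset\Pi_L$. Suppose that $G_1,\dots,G_L$ have strictly increasing abscissae and heights at most $h$, and that $L>nh$. Then some path drawn in $\overline{\Pi_1}$ joins the two end tiles of $Q$ and has no tile in $\overline{\Pi_L}$.

*Proof.* The *class* of a safe arch consists of its height and the type of its first tile. At most $nh$ classes have height at most $h$, and we consider only these. The *reach* of an arch is its largest abscissa minus the abscissa of its door. For each class, let $\rho$ be the least reach of a safe arch of that class. The *rank* of a class is the number of classes whose value of $\rho$ is at most its own. Ranks lie between $1$ and $L-1$.

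We prove the following by induction on the rank. Let $Q'$ be a safe arch with pocket in $\Pi_1$, door contained in $G_j$, and rank at most $L-j$. Then its end tiles are joined by a path in its closed pocket with no tile in $\overline{\Pi_L}$. The lemma is the case $Q'=Q$, $j=1$.

Note that $j<L$. Apply Lemma 6.7 to $Q'$ and a translate of an arch of least reach in its class. We obtain a safe arch $Q^*$ of reach at most $\rho$.

Remove $G_{j+1}$ from the pocket of $Q^*$, and let $V$ be the component adjacent to the door. Since $G_{j+1}$ is a crosscut of $\Pi_1$, the set $V$ lies in $\Pi_1\setminus\overline{\Pi_{j+1}}$. In particular, no tile on $\partial V$ lies in $\overline{\Pi_L}$.

The pieces of $G_{j+1}$ on $\partial V$ have $V$ on their west side. They are therefore doors of sub-arches of $Q^*$, and these sub-arches have disjoint closed pockets. Each is safe and has reach less than $\rho$, so its class has smaller rank. Replace each one by the path given by the induction hypothesis. This turns $Q^*$ into the required path. ∎

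### 6.4 Proof of the lag lemma

Put $m=\lceil3\sqrt H\rceil$, $l=nm$ and $\kappa=3l$. Fix a column $z_0\in[\kappa,X-\kappa]$. Let $c$ be a pinch at $t=z_0+2l+1$, with tail $W$. The time of $P_c$ is less than $z_0+\kappa$.

For $z\in\frac12\mathbb Z$ with $0<z<t$, the *old rays* at $z$ are the north ray from the highest point of $P_{\le c}$ on the line $x=z$ and the south ray from its lowest point. It suffices to prove that $P$ avoids the old rays at $z_0$.

An old south ray, an old north ray and the arc of $P$ between their origins form a cut. By Lemma 6.6(3), $P_c$ is on its east side. So the path after $P_c$ must meet one of these two rays before it meets an old south ray west of the first, or an old north ray west of the second.

It is therefore enough to show that $P$ avoids the old rays at $z_1=z_0+\frac12$. Suppose not, and let $P'$ be the curve up to its first point on one of them. By symmetry, assume that this point is on the north ray. The preceding observation gives three facts.

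- $P'$ avoids the old south rays of the columns up to $z_0$.
- For each half-integer $z$ with $z_1<z<t$, the curve $P'$ has a first point $e_z$ on the old north ray at $z$.
- Up to $e_z$, it meets no old north ray west of $z$.

For a half-integer $z$, let $o_z=(z,f(z))$ be the origin of the old north ray. For $z_1<z<t$, let $G_z$ be the segment from $o_z$ to the lowest point of $P'$ on that ray, and let $h(z)$ be its length.

**Many of the segments are short.** Among the lowest tiles of $P_{\le c}$ in columns $z_0-l,\dots,z_0$, some $m+1$ have the same type. Let $v^1,\dots,v^m$ be the vectors between consecutive ones. For each such vector $v$, Lemma 6.3 with $e=e_z$ shows that $e_z-v$ has ordinate at most $f(z-v_x)$. Hence
$$h(z)\le v_y+f(z-v_x)-f(z).$$

Put $d_k=v^1_x+\dots+v^k_x\le l$. For $z\in\{z_1,\dots,z_1+l-1\}$, these inequalities telescope:
$$\sum_{k=1}^m h(z+d_k)\le\sum_{k=1}^m v^k_y-\big(f(z+d_m)-f(z)\big)\le2H.$$
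The last step holds because both terms are vertical displacements between points of the strip at horizontal distance $d_m$.

So for each $z$, at least half of the terms are at most $4H/m$. For some $k$, this holds for at least half of the $l$ values of $z$. Thus at least $l/2$ of the segments have length at most $4H/m$.

**The segments are nested doors.** Consider a simple curve from the far west, through the anchor and the past of $o_z$, and then up the old north ray at $z$. The rest of $P_{\le c}$, continued as in Lemma 6.6(3), avoids this curve and reaches the far east. So the edge through $o_z$ points east, and the points $o_z$ occur along $P$ in order of increasing $z$.

The segment $G_z$ and the arc of $P$ between its ends form a simple closed curve through $P_c$. The past of $o_z$ is outside it, because of the anchor. The rest of $P'$ is outside it too, because the north ray from the end of $P'$ is free.

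It follows that $G_z$ is the door of an arch. Call its pocket $\Pi_z$. The arch is safe by Fact 2.1, since its closed pocket contains no earlier tile and no seed tile. The pocket is on the left of $P$. So for $z'>z$, the segment $G_{z'}$ is a crosscut of $\Pi_z$, and it cuts off $\Pi_{z'}$.

**Conclusion.** Since $m^2>8H$, we have $l/2>n\cdot4H/m$. Apply Lemma 6.8 to the short doors. We obtain a path $Z$ in the outermost closed pocket that jumps over $c$ and has no tile in the innermost closed pocket. By Fact 2.1, $Z$ agrees with $\sigma\cup P$.

The tail $W$ lies east of all the doors, and it meets $P$ only at its last position, that of $P_c$. Its other tiles thus lie either all in the innermost pocket or all outside the outermost closed pocket. So $Z$ avoids $W$, contradicting Lemma 2.2(2). ∎

## 7 From microscopic to macroscopic reasoning: the decay lemma

Assume the hypotheses of Lemma 4.3, and put
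$$D=100\kappa,\qquad\Delta=100D,\qquad\omega=40\Delta\big(\log_2(5D)+2\big).$$
We may assume $X\ge100\omega$.

A *copy* is a translate $A=P-u$, with seed $\sigma_A=\sigma-u$. The time of $A_i$ is the largest abscissa in $A_{\le i}$. All previous results apply to copies. Whenever we use a column for a copy, the corresponding column of $P$ will lie in $[D,X-D]$.

### 7.1 Spans

The *span* of a copy $A$ at column $z$ is the subpath between its lowest and highest tiles in that column. We denote their ordinates by $\mathrm{bot}_A(z)$ and $\mathrm{top}_A(z)$. With the two vertical rays from these tiles, the span forms a cut. Let $E_z(A)$ be its east side.

The tiles of the span have times in $[z,z+\kappa)$. The seed and the tiles before the span are on the west side, because of the anchor. The tiles after the span are connected to $A_N$, so they are on the east side. With (J4), this gives:

- $\overline{E_z(A)}$ avoids the seed and all tiles of $A$ of time less than $z$;
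- $E_z(A)$ contains all tiles of $A$ of time at least $z+\kappa$, and all points of abscissa at least $z+\kappa$;
- $E_z(A)$ decreases as $z$ increases, and $\overline{E_{z+\kappa}(A)}\subseteq E_z(A)$;
- if the span of a copy $B$ at $z'\ge z+\kappa$ lies in $E_z(A)$, then $E_{z'}(B)\subseteq E_z(A)$.

The anchor, the seed, $A$, and the eastward ray from $A_N$ together separate the far north from the far south. Let $\mathcal N(A)$ and $\mathcal S(A)$ be the corresponding components of their complement. A connected subset of $E_z(A)$ that avoids $A$ and stays west of $A_N$ cannot meet both.

**Lemma 7.1 (No western shortcut).** Let $Z$ be a finite assembly in $x<z$ that agrees with the tiles of $A$ of time at least $z$. If $Z\not\subseteq E_z(A)$, then $Z$ avoids $\overline{E_{z+2\kappa}(A)}$.

*Proof.* Otherwise $Z$ contains a path in $\overline{E_z(A)}$ from the span at $z+2\kappa$ to the span at $z$. This path agrees with $\sigma_A\cup A$. It jumps over a pinch at $z+\kappa$ and lies west of its tail. This contradicts Lemma 2.2(2). ∎

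### 7.2 Forks

The following is a variant of the forks of [6].

**Definition 7.2.** A *fork from $A$ to $B$ in $[s,t]$* is a finite assembly $Q$ in $x<t$ such that:

- $Q$ contains a tile $A_a$ and a tile $B_b$, both of time less than $t$;
- $Q\cup B_{\ge b}$ is an assembly that lies in $E_s(A)$ and agrees with $A$.

For such a fork and any $z\ge t$, Lemma 7.1 gives two facts.

- **(F1)** $\sigma_A$, $Q$ and the tiles of $A$ of time less than $z$ avoid $\overline{E_{z+2\kappa}(B)}$.
- **(F2)** $Q$ and the tiles of $B_{\ge b}$ of time less than $z$ avoid $\overline{E_{z+2\kappa}(A)}$.

In particular, if a common tile of $A$ and $B_{\ge b}$ has time less than $z$ in one copy, it has time less than $z+3\kappa$ in the other.

**Lemma 7.3 (Existence).** For every $s$, there is a vector $v$ between two tiles of $P$, with $0<v_x\le n$, and a fork from $P$ to $P-v$ in $[s,s+D]$. Moreover, $\mathrm{top}_{P-v}\le\mathrm{top}_P$ from column $s+3\kappa$ on.

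We call $v$ a *south vector*. By symmetry there are also *north vectors*, which satisfy $\mathrm{bot}_{P-v}\ge\mathrm{bot}_P$ instead.

*Proof.* Two of the lowest tiles in columns $s+\kappa,\dots,s+\kappa+n$ have the same type, say $P_j=P_i+v$ with $v_x>0$. Put $A=P$, $B=P-v$ and $z=s+3\kappa$. The common tile $A_i=B_j$ has time less than $z$ in both copies. Lemma 6.3, with $e$ the highest tile of a later column, gives the inequality on tops.

Let $K$ be the set of positions reached by the walks of Lemma 6.1. It carries an assembly that agrees with both copies. We claim:

(∗∗) For $z'\ge z$, no position of $K$ has time less than $z'$ in one copy and at least $z'+3\kappa$ in the other.

Suppose that the smaller time is in $A$; the other case is symmetric. Follow $A$ backwards until it first leaves $E_{z'}(B)$. This happens at $A_i$ at the latest, and before it meets the past of $B_j$. The resulting path lies in $K$ and in $x<z'$, contradicting Lemma 7.1 for $B$.

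Let $\ell$ be the south ray of $A_i$. Let $O_A$ be the east side of the cut formed by $\ell$, $A_{\ge i}$ and the north ray of $A_N$. Define $O_B$ in the same way from $B_{\ge j}$. Follow the boundary of the eastern component of $O_A\cap O_B$ from $A_i$ until it first reaches column $z+20\kappa$. This gives a path $Q$ in $K$.

We show that $Q$ contains a tile $B_b$ of time at least $z+5\kappa$. Suppose not. The first tile of $Q$ in column $z+10\kappa$ then belongs to $A$, and its time is at most $z+13\kappa$ by Lemma 7.1. By (J2) and (∗∗), from there on $Q$ follows $A$ without meeting $B$. So $Q$ contains the highest tile of $A$ in column $z+14\kappa$. By the inequality on tops, the closed north ray from this tile avoids $\partial O_B$. The tile is therefore outside $\overline{O_B}$, a contradiction.

So $B_b$ exists, and its time is at most $z+23\kappa$ by Lemma 7.1.

Finally, form a cut from $\ell$, the part of $A$ from $A_i$ to its highest tile in column $z$, and the north ray of that tile. Its east side $E$ satisfies $\overline{O_A}\subseteq\overline E\subseteq E_s(A)$, and $\overline E$ avoids the past of $A_i$. The path $B_{\ge b}$ starts in $\overline E$ and avoids both rays. Its first tile on $\partial E$ would belong to $K$ and contradict (∗∗). So $B_{\ge b}\subseteq E\cap K$, and $Q$ is the required fork. ∎

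**Lemma 7.4 (Composition).** Let $Q$ be a fork from $A$ to $B$ in $[s,t]$, and $Q'$ a fork from $B$ to $C$ in $[s',t']$, with $s'\ge t+2\kappa$. Then $Q$, $Q'$ and the part of $B$ between them form a fork from $A$ to $C$ in $[s,t']$, with the same suffix of $C$ as $Q'$.

*Proof.* Let $F$ be the union of $Q'$ and its suffix of $C$. It lies in $E_{s'}(B)\subseteq E_s(A)$ and agrees with $B$. By (F1), it avoids $\sigma_A\cup A_{\le a}\cup Q$. The union of this set, $F$ and the connecting part of $B$ is therefore an assembly. It agrees with $A$ by Fact 2.1. ∎

### 7.3 Bridges

Fix a fork $Q$ from $A$ to $B$ in $[s,t]$, with tiles $A_a$ and $B_b$.

For $s'\ge t+D$, a *bridge in $[s',t']$* is a finite assembly $R$ in $E_{s'}(B)\cap\{x<t'\}$ that agrees with $A$ and $B$, contains a tile of $A$, and contains a tile of $B$ of time less than $t'$.

Every tile of $A$ or $B$ in $R$ has time in $[s'-2\kappa,t'+3\kappa)$. The lower bound follows from (F1). The upper bound follows from Lemma 7.1, applied to the union of $Q$, $R$ and the tiles of $B_{\ge b}$ of time less than $t'$.

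A *contact at time $\tau$* is a tile of $B_{\ge b}$ of time $\tau$ that also belongs to $A$. If $\tau\ge t+2D$, it is a bridge in $[\tau-\kappa,\tau+1]$.

**Lemma 7.5 (Reversal).** Let $R_1$ and $R_2$ be bridges in $[s_1,t_1]$ and $[s_2,t_2]$, with $s_2\ge t_1+D$. Then $R_1$ is a fork from $B$ to $A$ in $[s_1-D,t_1+D]$.

*Proof.* Put $p=s_1-D\ge t$. Choose tiles $A_{a_1}\in R_1$ and $A_{a_2}\in R_2$, so that $a_1<a_2$. We first show that $A_{[a_1,a_2]}\subseteq E_p(B)$.

Suppose that a tile $A_i$ of this subpath is outside $E_p(B)$. Its abscissa is less than $p+\kappa$. Put $z=p+2\kappa$, and let $S$ be the longest subpath of $A$ in $x<z$ that ends at $A_i$. It starts in column $z-1$ and visits more than $n$ columns. Its first visits to two of these columns have the same type. So $S$ contains a candidate segment pointing west.

Let $Y$ be the union of $S$ and the pumping of this segment up to its first conflict. Then $Y$ lies in $x<z$. Without the conflicting tile, $Y$ is an assembly that agrees with $A$. It contains $A_i$, whose time exceeds $z+6\kappa$. By Lemma 7.1, this assembly lies in $E_{z+3\kappa}(A)$. Hence $Y\subseteq\overline{E_{z+3\kappa}(A)}$.

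By (F2), $Y$ avoids $Q$ and the tiles of $B_{\ge b}$ of time less than $z+\kappa$. It thus avoids the cut of $B$ at $z$. Since $A_i\notin E_z(B)$, all of $Y$ avoids $E_z(B)$, which contains $R_2$ and the rest of $B_{\ge b}$.

So $Y$ avoids the assembly $Q\cup B_{\ge b}\cup R_2$. But the conflict is with a tile $A_c$ with $a<c<i$, and this assembly jumps over $c$. This contradicts Lemma 2.2(2).

Thus $A_{[a_1,a_2]}\subseteq E_p(B)$. This subpath contains the span of $A$ at $t_1+3\kappa$, so the rest of $A_{\ge a_1}$ also lies in $E_p(B)$. Finally, the tiles of $B$ in $E_p(B)$ belong to $B_{\ge b}$, so they agree with $A$. ∎

For $z\ge t+2\Delta$, the fork is *free at $z$* if it has no contact at any time in $[z-\Delta,z+\Delta]$.

Suppose this holds, and let $|z'-z|\le\Delta/2$. The path $B_{\ge b}$ starts outside $\overline{E_{z'}(A)}$, ends inside $E_{z'}(A)$, and avoids the span of $A$ at $z'$. So it meets one of the two rays. If it meets the south ray, then the part of $B$ with times in $[z-\Delta,z+\Delta]$ lies in $\mathcal S(A)$, and
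$$\mathrm{bot}_B(z')<\mathrm{bot}_A(z'),\qquad\mathrm{top}_B(z')<\mathrm{top}_A(z').$$
We then say that $B$ *passes below* $A$. Otherwise that part lies in $\mathcal N(A)$, both inequalities are reversed, and $B$ *passes above* $A$. The alternative does not depend on $z'$.

**Lemma 7.6 (Two bridges).** Suppose that $B=A-u$ with $|u_x|\le10D$, and that the fork is free at $z$. Then it does not have both a bridge $R_1$ in $[s_1,t_1]$ with $t_1\le z-\Delta/2$ and a bridge $R_2$ in $[s_2,t_2]$ with $s_2\ge z+\Delta/2$.

*Proof.* Suppose it does. By symmetry, let $B$ pass below $A$. Put $I=[z-\Delta/4,z+\Delta/4]$.

Consider the union of $Q$, $R_2$ and the tiles of $B_{\ge b}$ of time less than $t_2$. This assembly lies in $E_s(A)$ and agrees with $A$. It contains tiles of $A$ with times on both sides of $I$, and none with time in $I$. So it contains a path $Z_1$ between tiles of $A$ on opposite sides of $I$, whose interior avoids $A$.

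This path crosses the cut of $A$ at $z$ through a ray. Its tiles in column $z$ have ordinate at most $\mathrm{top}_B(z)<\mathrm{top}_A(z)$. So it uses the south ray, and its interior lies in $\mathcal S(A)$.

By Lemma 7.1, $R_1$ avoids $R_2$. So, in the notation of Lemma 7.5, $R_1\cup A_{[a_1,a_2]}\cup R_2$ is an assembly in $E_p(B)$ that agrees with $B$. As before, it contains a path $Z_2$ between tiles of $B$ on opposite sides of $I$, whose interior avoids $B$. Its tiles in column $z$ lie above $\mathrm{bot}_B(z)$, so its interior lies in $\mathcal N(B)$.

Both $Z_1$ and $Z_2+u$ jump over a pinch $c$ of $A$ at $z$, and neither contains $A_c$. By Lemma 2.2(2), the tail without its last tile meets both $\mathcal S(A)$ and $\mathcal N(A)$. This is impossible, since that set is connected, avoids $A$, and lies in $z\le x\le z+2n$. ∎

A vector $u$ is *tied on $[p,q]$* if some fork from $P$ to $P-u$, in an interval ending by $p-2\Delta$, is free at no column of $[p,q]$.

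**Lemma 7.7 (Doubling).** Suppose that $|u_x|\le10D$ and that $u$ is tied on $[p,q]$, with $q-p\ge40\Delta$. Then:

1. there are forks from $P$ to $P-u$ and from $P$ to $P+u$ in $[p,q]$;
2. $|u_x|\le5D$;
3. $2u$ is tied on $[p+20\Delta,q-20\Delta]$.

*Proof.* Put $A=P$, $B=P-u$ and $C=P-2u$. There is a contact within $\Delta$ of every time in $[p,q]$.

By Lemma 7.5, a contact at time $\tau\in[p-\Delta,q-2\Delta]$ is a one-tile fork from $B$ to $A$ in $[\tau-2D,\tau+2D]$. Apply that lemma again to the first of these forks. Each contact at time $\tau\in[p+2\Delta,q-2\Delta]$ is then also a fork from $A$ to $B$ in $[\tau-2D,\tau+2D]$. This proves (1).

For (2), suppose that $u'=\pm u$ has $u'_x>5D$. We have just found a one-tile fork $P_j=P_i+u'$ from $P$ to $P+u'$, in an interval of length $4D$. Comparing times gives $i<j$.

The translates of this fork by $0,u',2u',\dots$ lie in intervals separated by more than $D$. By repeated use of Lemma 7.4, $P_{\ge i}+ku'$ agrees with $\sigma\cup P$ for every $k\ge1$. The columns used move with the copies, so they stay in the allowed range. This contradicts Lemma 2.2 for $P_{[i,j]}$.

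For (3), take a contact within $\Delta$ of $p+3\Delta$. Its translate by $-u$ is a fork from $B$ to $C$. Composing with the original fork gives a fork from $A$ to $C$ ending by $p+5\Delta$.

Next take a contact at a time $\tau$ within $\Delta$ of $p+10\Delta$ or of $q-10\Delta$. Its translate by $-u$ is a fork from $C$ to $B$. Follow $B$ from this tile to a contact with $A$ at a time in $[\tau+\Delta,\tau+3\Delta]$. The resulting path is a bridge in $[\tau-\Delta,\tau+4\Delta]$ for the fork from $A$ to $C$. Lemma 7.6, applied to these two bridges, gives (3). ∎

**Corollary 7.8.** Suppose that $0<|u_x|\le10D$ and that $u$ is tied on an interval of length at least $40\Delta(k+1)$. Then $2^k\le5D$, and there are forks from $P$ to both $P\pm2^ku$ in this interval. In particular, $u$ is tied on no interval of length $\omega$.

### 7.4 Measuring the offset of a fork

**Lemma 7.9.** Let $\eta=1/(200D^2)$. There is a linear form $\varphi(u)=u_y-\lambda u_x$, with $|\lambda|\le H+1$, that has the following property. Suppose that a fork from $P$ to $P-u$, with $|u_x|\le10D$, is free at some $z\le X/2$. Then $\varphi(u)\ge\eta$ if $P-u$ passes below $P$, and $\varphi(u)\le-\eta$ if it passes above.

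*Proof.* If $u_x=0$, this holds for every $\lambda$. Otherwise translate the two copies so that they are $P$ and $P-v$, with $v=\pm u$ and $v_x>0$. Call $v$ *low* if $P-v$ is the lower copy at the free column, and *high* otherwise.

Suppose that $v$ is low. We claim that
$$\mathrm{top}_P(x+v_x)-\mathrm{top}_P(x)\le v_y\qquad(0.55X\le x\le0.95X). \tag{3}$$
Let $P_i$ and $P_j-v$ be the lowest tiles of the two copies in the free column. Let $e$ be the highest tile of $P$ in column $x+v_x$, and use the notation of Lemma 6.2.

The span of $P$ at the free column, with its north ray, avoids $\partial O'-v$. So $P_i\notin O'-v$, and the first hypothesis of Lemma 6.2 holds. If (3) failed, the second would hold too. The two copies would then conflict at tiles beyond the fork, which is impossible.

Symmetrically, a high vector $w$ satisfies $\mathrm{bot}_{P-w}\ge\mathrm{bot}_P$ on the same range. By Corollary 7.8, its fork is free somewhere in $[0.6X,0.9X]$. There $P-w$ must again be the upper copy. So
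$$\mathrm{top}_P(x+w_x)-\mathrm{top}_P(x)>w_y \tag{4}$$
on at least $\Delta$ consecutive columns, starting at some $x_0$.

Sum (3) over $x_0\le x<x_0+w_x$, and sum (4) over $x_0\le x<x_0+v_x$. The two left-hand sides are equal. Hence $v_y/v_x>w_y/w_x$ for every low $v$ and every high $w$.

These slopes have denominators at most $10D$, so they differ by at least $2\eta$. South vectors are low and north vectors are high, and their slopes have absolute value at most $H+1$. Take $\lambda$ midway between the smallest low slope and the largest high slope. ∎

In particular, for forks ending by $X/3$, south vectors have $\varphi\ge\eta$ and north vectors have $\varphi\le-\eta$.

**Lemma 7.10.** Consider a fork from $P$ to $B=P-g$ in $[s,t]$, and a fork $Q'$ from $B$ to $C=B-w$ in $[s',t']$. Suppose that $s'\ge t+\Delta$, that $t'\le X/3$, and that $|g_x|,|g_x+w_x|\le10D$. Then either the first fork has a bridge in $[s'-\kappa,t'+3\Delta+1]$, or $\varphi(g)\,\varphi(g+w)>0$.

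*Proof.* Extend $Q'$ along both $B$ and $C$ up to time $t'+3\Delta$. The resulting assembly lies in $E_{s'-\kappa}(B)$ and agrees with $B$. It agrees with $P$ by Lemma 7.4. If it meets $P$, it is a bridge.

Otherwise the forks from $P$ to $B$ and from $P$ to $C$ are both free at $t'+2\Delta$. The assembly is connected, so $B$ and $C$ pass on the same side of $P$. Now apply Lemma 7.9. ∎

### 7.5 Proof of the decay lemma

We construct south or north vectors $g_0,g_1,\dots$, where $g_m$ has a fork from $P$ to $P-g_m$ ending by $t_m$. Start with $t_0=2\Delta$ and a south vector $g_0$. Continue as long as $t_m\le X/4$.

Let $z_m\ge t_m+10\Delta$ be the first column at which the fork of $g_m$ is free. By Corollary 7.8, $z_m\le t_m+10\Delta+\omega+1$.

**Halving.** For each $s\in\{z_m-6\Delta,\ z_m+2\Delta\}$, use Lemma 7.3 to choose vectors $w$ and $w'$ with forks in $[s,s+D]$ and $[s+2D,s+3D]$. Choose them so that $\varphi(w)$ and $\varphi(w')$ have the sign opposite to $\varphi(g_m)$. Composition and translation give a fork from $P-g_m$ to $P-g_m-w-w'$ in $[s-D,s+3D]$.

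By Lemma 7.6, the fork of $g_m$ cannot have a bridge in $[s-\Delta,s+4\Delta]$ for both values of $s$. So for one of them, Lemma 7.10 gives
$$|\varphi(w)|+|\varphi(w')|<|\varphi(g_m)|.$$
Let $g_{m+1}$ be whichever of $w,w'$ has the smaller $|\varphi|$, and put $t_{m+1}=z_m+3\Delta$.

Each step at least halves $|\varphi|$, which never falls below $\eta$. Since $|\varphi(g_0)|=O(nH)$, the number of steps is at most
$$J=\log_2\big(|\varphi(g_0)|/\eta\big)=O(\log(\kappa H)).$$

**Waiting.** Put $k_m=\lfloor(z_m-t_m)/(100\Delta)\rfloor$, and call step $m$ *long* if $k_m\ge1$. In a long step, $g_m$ is tied on $[t_m+10\Delta,z_m-1]$, which has length at least $40\Delta(k_m+1)$. This has two consequences.

- By Corollary 7.8, $2^{k_m}\le5D$, and there are forks from $P$ to $P\pm2^{k_m}g_m$ in that interval.
- The fork of $g_m$ has a contact at a time in $[t_m+9\Delta,z_m-\Delta)$. By Lemma 7.6, it has no bridge beyond $z_m+\Delta$.

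Let $m<m'$ be consecutive long steps. Apply Lemma 7.10 with $g=g_m$ and $w=\pm2^{k_{m'}}g_{m'}$. The bridge is excluded for both signs, so
$$2^{k_{m'}}|\varphi(g_{m'})|<|\varphi(g_m)|.$$
Multiplying these inequalities, and bounding the first long step separately, gives $\sum_m k_m\le\log_2(5D)+J$.

Finally, $t_{m+1}-t_m\le100\Delta(k_m+2)$, and the construction stops only when $t_m>X/4$. Therefore
$$X/4<2\Delta+100\Delta\big(3J+\log_2(5D)\big)=O(\kappa\log(\kappa H)).$$
This proves Lemma 4.3, and with it Theorems 1.1 and 1.2. ∎

## References

1. A. Constantin and B. Kolev. The theorem of Kerékjártó on periodic homeomorphisms of the disc and the sphere. *L'Enseignement Mathématique* 40, 1994.
2. M. Cook, Y. Fu and R. Schweller. Temperature 1 self-assembly: deterministic assembly in 3D and probabilistic assembly in 2D. *SODA*, 2011.
3. D. Doty, M. J. Patitz and S. M. Summers. Limitations of self-assembly at temperature 1. *Theoretical Computer Science* 412, 2011.
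4. S. Ivanov and D. Regnault. A linear bound for the size of the finite terminal assembly of a directed non-cooperative tile assembly system. arXiv:2405.18630, 2024.
5. P.-É. Meunier, M. J. Patitz, S. M. Summers, G. Theyssier, A. Winslow and D. Woods. Intrinsic universality in tile self-assembly requires cooperation. *SODA*, 2014.
6. P.-É. Meunier and D. Regnault. A pumping lemma for non-cooperative self-assembly. arXiv:1610.07908, 2016.
7. P.-É. Meunier and D. Regnault. Non-cooperatively assembling large structures: a 2D pumping lemma cannot be as powerful as its 1D counterpart. arXiv:1902.02253, 2019.
8. P.-É. Meunier, D. Regnault and D. Woods. The program-size complexity of self-assembled paths. *STOC*, 2020. arXiv:2002.04012.
9. P.-É. Meunier and D. Woods. The non-cooperative tile assembly model is not intrinsically universal or capable of bounded Turing machine simulation. *STOC*, 2017.
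10. P. W. K. Rothemund and E. Winfree. The program-size complexity of self-assembled squares. *STOC*, 2000.
11. E. Winfree. *Algorithmic Self-Assembly of DNA*. PhD thesis, California Institute of Technology, 1998.
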